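\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title[Partial Selmer groups as derived functors]{Partial Bloch--Kato Selmer groups of arbitrary $B$-pairs as derived functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fB}{\mathbf{B}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Bdr}{\fB_{\dR}}
\newcommand{\BP}{\mathcal{BP}_E}
\newcommand{\cC}{\mathcal{C}}
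\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{abstract}
We attach to every $B$-pair an explicit complex whose first cohomology group is Ding's partial Selmer group. We impose no de Rham hypothesis and no condition on the weights. The cohomology groups are the Yoneda Ext groups of a natural exact structure and satisfy an Euler--Poincar\'e formula. We determine exactly when they satisfy Tate duality and compute the defect otherwise. This extends a theorem of Steingart on positive partially de Rham $B$-pairs. We also treat affinoid families and analytic cohomology.
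\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite extension $K/\QQ_p$ of degree $d$ and a finite extension $E/\QQ_p$ for which $\Sigma_K=\Hom_{\QQ_p}(K,E)$ has $d$ elements. The category $\BP$ of $E$-$B$-pairs $W=(W_e,W_{\dR}^+)$ contains the category $\Rep_E(G_K)$ of $E$-linear Galois representations. The modules $W_{\dR}^+\subset W_{\dR}$ are sums of $G_K$-stable components indexed by $\Sigma_K$. For $J\subseteq\Sigma_K$ we put
\begin{gather*}
W_J=\bigoplus_{\sigma\in J}W_{\dR,\sigma},\qquad W_J^+=\bigoplus_{\sigma\in J}W_{\dR,\sigma}^+,\qquad Q_J(W)=W_J/W_J^+,\\
D_J(W)=H^0(G_K,W_J),\qquad D_J^+(W)=H^0(G_K,W_J^+).
\end{gather*}
One calls $W$ \emph{$J$-de Rham} if $\dim_ED_J(W)=|J|\rank(W)$. By a \emph{weight} of $W$ at $\sigma$ we always mean an \emph{integral} Sen weight, normalised so that the cyclotomic character has weight $1$. Non-integral Sen weights are allowed throughout.

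The partial Bloch--Kato Selmer group of Ding \cite{Din17} is
$$H^1_{g,J}(W)=\ker[H^1(G_K,W)\to H^1(G_K,W_J)].$$
For $\bn\in\NN^J$ let $\BP^{J,\bn}$ be the category of $J$-de Rham $B$-pairs with weights in $[-n_\sigma,0]$ at each $\sigma\in J$. On this category Steingart \cite[Theorem 1]{Ste25} extended $H^1_{g,J}$ to a delta functor with an Euler--Poincar\'e formula and a Tate duality. The dualising character is
$$\chi_D=\chi_{cyc}\prod_{\sigma\in J}\sigma^{-n_\sigma-1}.$$
Ding's group is defined for every $B$-pair, and the aim of this article is to develop the theory in that generality. Instead of restricting the objects, we restrict the exact sequences. We call a short exact sequence \emph{$J$-split} if it splits equivariantly after applying $W\mapsto W_J$. Every short exact sequence of $J$-de Rham $B$-pairs is $J$-split.

\begin{introtheorem}\label{thm:A}
Let $J\subseteq\Sigma_K$ and let $W$ be any $E$-$B$-pair. There is an explicit complex $C_{g,J}(W)$, functorial in $W$, whose cohomology groups $H^i_{g,J}(W)$ are finite-dimensional, vanish for $i\notin\{0,1,2\}$, and equal $H^0(G_K,W)$ for $i=0$ and Ding's group for $i=1$. Let $\bn\in\NN^J$ and $\check W=W^*(\chi_D)$. Then:
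\begin{enumerate}[(i)]
\item For all $i$ and all $W_1,W_2$, the group $H^i_{g,J}(W_1^*\otimes W_2)$ is the Yoneda group $\Ext^i(W_1,W_2)$ formed with the $J$-split sequences of $\BP$. The same holds in $\Rep_E(G_K)$.
\item $(H^i_{g,J})_i$ is a universal delta functor for the $J$-split sequences. An arbitrary short exact sequence gives a long exact sequence if and only if it stays exact under $D_J$.
\item We have
$$\sum_{i=0}^2(-1)^i\dim_EH^i_{g,J}(W)=-d\rank(W)+\dim_ED_J(W).$$
For $J$-de Rham $W$ of any weights this equals $-\rank(W)(d-|J|)$.
\item There is a canonical isomorphism $H^2_{g,J}(B(\chi_D))\cong E$. The Yoneda pairings
$$H^i_{g,J}(W)\times H^{2-i}_{g,J}(\check W)\to E$$
are perfect for all $i$ if and only if the weights of $W$ at each $\sigma\in J$ lie in $[-n_\sigma,0]$.
\item Suppose only that these weights are $\geq -n_\sigma$, which holds for any $W$ once $\bn$ is large. Then the pairings fit into exact sequences
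\begin{multline*}
0\to H^0_{g,J}(W)\to H^2_{g,J}(\check W)^*\to H^0(G_K,Q_J(W))\\
\to H^1_{g,J}(W)\to H^1_{g,J}(\check W)^*\to0
\end{multline*}
and
$$0\to H^1(G_K,Q_J(W))\to H^2_{g,J}(W)\to H^0_{g,J}(\check W)^*\to0.$$
\item On $\BP^{J,\bn}$ we recover the delta functor of \cite{Ste25}, and for $J=\emptyset$ we recover Galois cohomology.
\item Let $E=K$ and $J=\Sigma_K\setminus\{\id\}$. On $K$-analytic $B$-pairs, $(H^i_{g,J})_i$ is isomorphic as a delta functor to both the $\varphi$-version and the $\Psi$-version of analytic cohomology.
\end{enumerate}
\end{introtheorem}

Thus duality needs no de Rham hypothesis, but it does need the condition on the weights. This is not caused by our choice of $H^2_{g,J}$ or of $\chi_D$. Once a $J$-de Rham object with a positive weight is admitted, no exact anti-equivalence makes $H^1_{g,J}$ self-dual (Proposition \ref{prop:nodual}). The restriction on exact sequences cannot be avoided either (Proposition \ref{prop:nodelta}).

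One may also ask for the Ext groups inside the category $\BP^J$ of all $J$-de Rham $B$-pairs. They are computed by a variant $C_{g^+,J}(W)$, built from $W_J^+$ in place of $W_J$. For $W\in\BP^J$ its cohomology agrees with $H^i_{g,J}(W)$ for $i\le1$. It also agrees for $i=2$ if $W$ has no positive weight at $J$.

\begin{introtheorem}\label{thm:B}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\cC$ be a full additive subcategory of $\BP^J$ which is closed under extensions in $\BP^J$. Then
$$\Ext^i_{\cC}(W_1,W_2)\cong H^i_{g^+,J}(W_1^*\otimes W_2)$$
for all $i$ and all $W_1,W_2\in\cC$. In particular these groups vanish for $i>2$ and do not depend on $\cC$.
\item For a $J$-de Rham family over an affinoid algebra, with bounded weights at $J$, the groups $H^i_{g^+,J}$ are interpolated by a perfect complex whose formation commutes with base change. If the weights lie in $[-n_\sigma,0]$, then Tate duality holds for this complex.
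\end{enumerate}
\end{introtheorem}

Part (i) applies to $\BP^{J,\bn}$, to the $J$-de Rham representations with any prescribed sets of weights, and to the $K$-analytic representations. Along the way we answer three questions left open in \cite{Ste25}. We give an explicit complex (Definition \ref{def:complex}), we filter $\RG(G_K,W)$ so as to induce the flag of partial Selmer groups (Proposition \ref{prop:filtration}), and we compare the $\varphi$- and $\Psi$-versions of analytic cohomology in degree two over $K$ (Proposition \ref{prop:phipsi}).

Some special cases were known. For $J=\emptyset$, universality is due to Kedlaya \cite{Ked09} and Nakamura \cite[Appendix]{Nak13}. For $J=\Sigma_K$, the Ext groups of de Rham representations are computed by filtered $(\varphi,N)$-modules \cite{FPR94,NN16,DN18}, a method which is not available for general $J$. For $J$-de Rham $W$ of arbitrary weights, Schneider and Steingart \cite[Lemma 2.2]{SS26} deduce a formula for $\dim H^1_{g,J}(W)$ from an exact sequence of Ding. For such $W$ it is equivalent to our Euler--Poincar\'e formula for $C_{g^+,J}(W)$. For de Rham $W$ and $J=\Sigma_K$, the degree one part of (v) is a form of the orthogonality of $H^1_g$ and $H^1_e$ \cite{BK90,Nak09}.

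Our complexes are mapping cones in the style of Nekov\'a\v{r} \cite{Nek06}. The comparison of $W$ with its twists comes from \cite{Din17}, and its use for duality comes from \cite{Ste25}. The main new step is the effaceability of $H^2_{g,J}$ in Section \ref{sec:efface}. It combines two familiar devices, unipotent unramified twists and Fontaine's adjunction of $\log t$ \cite{Fon04}. The second does not give $J$-split sequences, and we correct this by a fibre product construction.

\section{Preliminaries}

\subsection{$B$-pairs}
An \textbf{$E$-$B$-pair} \cite{Ber08,Nak09} consists of a finite free $E\otimes_{\QQ_p}\fB_e$-module $W_e$ with a continuous semilinear $G_K$-action and a $G_K$-stable $E\otimes_{\QQ_p}\Bdr^+$-lattice $W_{\dR}^+$ in $W_{\dR}=\Bdr\otimes_{\fB_e}W_e$. A sequence is exact if it is exact on both components. We write $B_E$ for the unit object and identify a representation with its $B$-pair.

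For a topological $G_K$-module $X$ let $C(X)$ be the complex of continuous cochains and $H^i(X)$ its cohomology. The module $W_{\dR}$ carries the inductive limit topology, so that $C(W_{\dR})=\varinjlim_kC(t^{-k}W_{\dR}^+)$, and similarly for $Q_J(W)$. Every short exact sequence of modules used below splits topologically, consists of Fr\'echet spaces, or is an inductive limit of such sequences. Hence it stays exact under $C(-)$. For a $B$-pair we put
$$C(W)=\Cone\big(C(W_e)\oplus C(W_{\dR}^+)\xrightarrow{(x,y)\mapsto x-y}C(W_{\dR})\big)[-1]$$
and write $H^i(W)$ for its cohomology.

\begin{thm}[Liu, Nakamura]\label{thm:tate}
Let $W,W_1,W_2$ be $E$-$B$-pairs.
\begin{enumerate}[(i)]
\item $H^i(W_1^*\otimes W_2)$ is $\Hom(W_1,W_2)$ for $i=0$ and the group of all extensions of $W_1$ by $W_2$ for $i=1$. For a representation, $H^i$ is continuous Galois cohomology.
\item The $H^i(W)$ are finite-dimensional and vanish for $i>2$. Their Euler characteristic is $-d\rank(W)$.
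\item The cup product $H^i(W)\times H^{2-i}(W^*(1))\to H^2(B_E(1))=E$ is perfect.
\item $H^i(W)$ is naturally isomorphic to the cohomology of the Herr complex of the cyclotomic $(\varphi,\Gamma)$-module attached to $W$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite{Liu08}, \cite[Section 2]{Nak09} and \cite[Appendix]{Nak13}.
\end{proof}

By (i), $\Rep_E(G_K)$ is closed under extensions in $\BP$.

For $\kappa\in\ZZ^J$ let $\delta_\kappa=\prod_{\sigma\in J}\sigma^{\kappa_\sigma}$. By \cite[Lemma 2.12]{Nak09}, the twist $W(\delta_\kappa)$ is obtained from $W$ by replacing $W_{\dR,\sigma}^+$ with $t^{\kappa_\sigma}W_{\dR,\sigma}^+$ for $\sigma\in J$. This adds $\kappa_\sigma$ to the weights at $\sigma$. If all $\kappa_\sigma$ equal $k$, we write $t_J^kW$. For $\kappa\in\NN^J$ and $W'=W(\delta_\kappa)\subseteq W$ we have an exact sequence
\begin{equation}\label{eq:modif}
0\to C(W')\to C(W)\to C(W_J^+/(W')_J^+)\to0.
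\end{equation}

\subsection{Sen theory}
Let $Y$ be a finite-dimensional $\CC_p$-representation of $G_K$ with Sen operator $\Theta$. By the results of Tate and Sen (see \cite{Sen80,Fon04}), $H^i(Y)=0$ for $i\geq2$, and there are natural isomorphisms
\begin{equation}\label{eq:sen}
\CC_p\otimes_KH^0(Y)\cong\ker\Theta,\qquad\CC_p\otimes_KH^1(Y)\cong\coker\Theta.
\end{equation}
The \textbf{weights} of $W$ at $\sigma$ are the integers which are eigenvalues of $\Theta$ on $W_{\dR,\sigma}^+/tW_{\dR,\sigma}^+$. A weight at $J$ is a weight at some $\sigma\in J$.

\begin{lem}\label{lem:local}
Let $\Lambda=W_{\dR,\sigma}^+$ and $-\infty\le a<b\le\infty$. Put $X=t^a\Lambda/t^b\Lambda$, where $t^{-\infty}\Lambda=W_{\dR,\sigma}$ and $t^\infty\Lambda=0$. Then $H^i(X)=0$ for $i\geq2$, and $H^0(X)$ and $H^1(X)$ have the same finite dimension. They vanish if and only if $W$ has no weight $w$ at $\sigma$ with $a\le-w<b$.
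\end{lem}
\begin{proof}
For $b=a+1$ this is \eqref{eq:sen}. In particular $t^k\Lambda/t^{k+1}\Lambda$ is acyclic for almost all $k$. For finite $a,b$, everything except the ``only if'' follows by d\'evissage. For $b=\infty$ we pass to the projective limit, in which the transition maps on cochains are surjective and eventually quasi-isomorphisms. For $a=-\infty$ we pass to the inductive limit.

Finally, suppose there is a largest $k$ with $a\le k<b$ such that $-k$ is a weight. Then $t^{k+1}\Lambda/t^b\Lambda$ is acyclic, so $H^0(X)$ contains $H^0(t^k\Lambda/t^b\Lambda)\cong H^0(t^k\Lambda/t^{k+1}\Lambda)\neq0$.
\end{proof}

In particular, $W_J^+$ is acyclic if and only if all weights at $J$ are positive, and $Q_J(W)$ is acyclic if and only if no weight at $J$ is positive. Here and below ``positive'' means $>0$.

\subsection{Delta functors on exact categories}
We refer to \cite{Buh10} for exact categories. Our exact categories are essentially small, and categories and delta functors are $E$-linear. A functor $T$ is \textbf{effaceable} if each $x\in T(B)$ is killed by some admissible monomorphism $B\to B'$. The following criterion is standard.

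\begin{lem}\label{lem:efface}
Let $A$ be an object of an exact category $\cC$. Let $(T^i)_{i\geq0}$ be a delta functor on $\cC$ such that $T^0=\Hom(A,-)$ and $T^i$ is effaceable for $i\geq1$. Then $(T^i)_i$ is isomorphic to the universal delta functor $(\Ext^i_\cC(A,-))_i$.
\end{lem}
\begin{proof}
Send an $i$-fold extension to the image of $\id_A$ under its iterated connecting homomorphism. This defines a morphism of delta functors $\theta^i\colon\Ext^i_\cC(A,-)\to T^i$. Let $i\geq1$ and assume that $\theta^{i-1}$ is bijective. If $x\in T^i(B)$ is killed by $B\to B'$, it comes from $T^{i-1}(B'/B)$. Hence $\theta^i$ is surjective.

A class $y\in\Ext_\cC^i(A,B)$ is of the form $\partial z$ with $z\in\Ext_\cC^{i-1}(A,B'/B)$, where $B\to B'$ is the first arrow of a representative. If $\theta^i(y)=0$, then $\theta^{i-1}(z)$ comes from $T^{i-1}(B')$. So $z$ comes from $\Ext_\cC^{i-1}(A,B')$ and $y=0$.
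\end{proof}

\section{Partial Selmer complexes}

From now on the symbol $\star$ is either empty or $+$. Let $\loc^+\colon C(W)\to C(W_J^+)$ be the projection, and let $\loc$ be its composite with $C(W_J^+)\to C(W_J)$.

\subsection{Two exact structures}

\begin{defn}
A short exact sequence $0\to W_1\to W_2\to W_3\to0$ in $\BP$ is \textbf{$J^\star$-split} if $W_{2,J}^\star\to W_{3,J}^\star$ has a $G_K$-equivariant $E\otimes_{\QQ_p}\Bdr^\star$-linear section.
\end{defn}

These sequences form an exact structure on $\BP$, namely the inverse image of the split exact structure under the exact functor $W\mapsto W_J^\star$. They are stable under tensor product with any $B$-pair, and $J^+$-split implies $J$-split. If $c\in H^1(W_3^*\otimes W_1)$ is the class of an extension, then $\loc^\star(c)$ is represented by $g\mapsto gs-s$ for any linear section $s$ of $W_{2,J}^\star\to W_{3,J}^\star$. So the extension is $J^\star$-split if and only if $\loc^\star(c)=0$.

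\begin{lem}\label{lem:deRham}
\leavevmode
\begin{enumerate}[(i)]
\item If $W$ is $J$-de Rham, then $H^1(W_J^+)\to H^1(W_J)$ is injective.
\item For an extension of two $J$-de Rham $B$-pairs the following are equivalent: the middle term is $J$-de Rham; the sequence is $J$-split; the sequence is $J^+$-split.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is \cite[Lemma 1.10]{Din17}. A $J$-split extension is $J$-de Rham by counting dimensions. Conversely, if the middle term is $J$-de Rham, then $D_J$ is exact on the sequence, again by counting dimensions. Lifting an invariant basis of each $W_{3,\dR,\sigma}$ to invariant vectors gives a section. The last equivalence is (i) for $W_3^*\otimes W_1$.
\end{proof}

\subsection{The complexes and their Euler characteristic}

\begin{defn}\label{def:complex}
For any $E$-$B$-pair $W$ we put
$$C_{g^\star,J}(W)=\Cone\Big(C(W)\oplus D_J^\star(W)[0]\xrightarrow{(x,v)\mapsto\loc^\star(x)-v}C(W_J^\star)\Big)[-1]$$
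and denote its cohomology by $H^i_{g^\star,J}(W)$.
\end{defn}

\begin{prop}\label{prop:basic}
\leavevmode
\begin{enumerate}[(i)]
\item We have $H^0_{g^\star,J}(W)=H^0(W)$ and $H^i_{g^\star,J}(W)=0$ for $i>2$. There is a natural exact sequence
\begin{equation}\label{eq:five}
0\to H^1_{g^\star,J}(W)\to H^1(W)\to H^1(W_J^\star)\to H^2_{g^\star,J}(W)\to H^2(W)\to0,
\end{equation}
in which the map from $H^1(W)$ is $\loc^\star$. In particular $H^1_{g,J}(W)$ is Ding's group.
\item $\sum_i(-1)^i\dim_EH^i_{g^\star,J}(W)=-d\rank(W)+\dim_ED_J^\star(W)$.
\item A short exact sequence gives a long exact sequence of the groups $H^i_{g^\star,J}$ if and only if it stays exact under $D_J^\star$. These groups form a delta functor for the $J^\star$-split sequences.
\item The cokernel of $H^2_{g^+,J}(W)\to H^2_{g,J}(W)$ is naturally isomorphic to $H^1(Q_J(W))$. If $W$ has no positive weight at $J$, then $C_{g^+,J}(W)\to C_{g,J}(W)$ is a quasi-isomorphism. If $W$ is $J$-de Rham, then $H^1_{g^+,J}(W)=H^1_{g,J}(W)$.
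\end{enumerate}
\end{prop}
\begin{proof}
The complex $C_{g^\star,J}(W)$ is quasi-isomorphic to the shifted cone of $C(W)\to C(W_J^\star)/D_J^\star(W)$. By Lemma \ref{lem:local}, the only cohomology of the target is $H^1(W_J^\star)$ in degree one. This proves (i). Part (ii) follows from \eqref{eq:five}, Theorem \ref{thm:tate} and the equality $\dim H^1(W_J^\star)=\dim D_J^\star(W)$.

The functors $W\mapsto C(W)$ and $W\mapsto C(W_J^\star)$ are exact. So a sequence which stays exact under $D_J^\star$, for instance a $J^\star$-split one, gives a short exact sequence of complexes $C_{g^\star,J}$. Conversely, a long exact sequence forces the Euler characteristic to be additive. By (ii), $\dim D_J^\star$ is then additive on the sequence, and $D_J^\star$ is left exact. This proves (iii).

Comparing the two sequences \eqref{eq:five} identifies the cokernel in (iv) with that of $H^1(W_J^+)\to H^1(W_J)$. This is $H^1(Q_J(W))$ because $H^2(W_J^+)=0$. The other claims follow from \eqref{eq:five} and Lemmas \ref{lem:local} and \ref{lem:deRham}.
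\end{proof}

\subsection{Twists}

\begin{lem}\label{lem:twist}
Let $\kappa\in\NN^J$, $W'=W(\delta_\kappa)$ and $T=W_J^+/(W')_J^+$.
\begin{enumerate}[(i)]
\item There is an exact sequence $0\to C_{g,J}(W')\to C_{g,J}(W)\to C(T)\to0$.
\item If all weights of $W'$ at $J$ are positive, then $H^i_{g^+,J}(W')=H^i(W')$. The resulting map
$$\iota\colon H^i(W')\to H^i_{g^+,J}(W)$$
is surjective for $i=1$ and bijective for $i=2$. It is natural, and it commutes with the connecting homomorphisms of $J^+$-split sequences whose terms satisfy the hypothesis.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{eq:modif}, since $W'_J=W_J$. In (ii) the module $(W')_J^+$ is acyclic, so the projection $C_{g^+,J}(W')\to C(W')$ is a quasi-isomorphism. The map $C_{g^+,J}(W')\to C_{g^+,J}(W)$ is injective. By \eqref{eq:modif} its cokernel is
$$\Cone\big(C(T)\oplus D_J^+(W)[0]\to C(T)\big)[-1],$$
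where the map is the identity on $C(T)$. This complex has cohomology only in degree zero, which gives the claims for $i=1,2$. The last assertion holds because $\iota$ is induced by natural maps of complexes.
\end{proof}

\begin{rem}\label{rem:recover}
Let $W\in\BP^{J,\bn}$ and $\kappa_\sigma=n_\sigma+1$. By Proposition \ref{prop:basic}(iv) and Lemma \ref{lem:twist} we have $H^2_{g,J}(W)=H^2(W(\delta_\kappa))$, and the connecting homomorphism in degree one is computed by lifting along $\iota$. This is the definition in \cite[Theorem 3.2.4]{Ste25}. Since $C_{g,\emptyset}(W)=C(W)$, we obtain Theorem \ref{thm:A}(vi).
\end{rem}

\subsection{A filtration on Galois cohomology}

\begin{prop}\label{prop:filtration}
Write $\Sigma_K=\{\sigma_1,\dots,\sigma_d\}$ and $J_k=\{\sigma_1,\dots,\sigma_k\}$. There is a filtered complex $F^0\supseteq\dots\supseteq F^d\supseteq F^{d+1}=0$, functorial in $W$, with $F^k\simeq C_{g,J_k}(W)$ for $0\le k\le d$. Its spectral sequence converges to $H^*(W)$ and induces the flag $(H^1_{g,J_k}(W))_k$ on $H^1(W)$. The only terms of the first page which can be non-zero are
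$$E_1^{k,1-k}=H^1(W_{\dR,\sigma_{k+1}})\quad(0\le k<d),\qquad E_1^{d,i-d}=H^i_{g,\Sigma_K}(W).$$
\end{prop}
\begin{proof}
Put
$$F^k=\Cone\big(C(W)\oplus D_{J_k}(W)[0]\oplus C(W_{\Sigma_K\setminus J_k})\to C(W_{\dR})\big)[-1],$$
where the map is $\loc$ for $\Sigma_K$ on the first summand and minus the inclusion on the others. The projection $F^k\to C_{g,J_k}(W)$ is surjective with acyclic kernel. For $k<d$ we have $F^k/F^{k+1}=C(W_{\dR,\sigma_{k+1}})/H^0(W_{\dR,\sigma_{k+1}})$. Now apply Lemma \ref{lem:local}.
\end{proof}

\begin{rem}
The spectral sequence need not degenerate. Let $K=\QQ_p$ and $W=B(|x|)=t^{-1}B_E(1)$. Then $H^2(W)=0$, whereas $H^2_{g,\Sigma_K}(W)=E$. As $H^1(W_{\dR})$ is one-dimensional, \eqref{eq:five} gives $H^1_{g,\Sigma_K}(W)=H^1(W)$. So the strictness of the flag stated in \cite[Corollary 3.1.2]{Ste25} needs a further hypothesis, such as degeneration. We do not use that statement.
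\end{rem}

\section{Selmer groups as derived functors}

\subsection{Effaceability in degree two}\label{sec:efface}
A non-zero continuous homomorphism $a\colon G_K\to\QQ_p$ defines an action on the polynomials of degree $<m$ in $E[\ell]$ by $g(\ell)=\ell+a(g)$. We call this representation $U_m$ when $a$ is a fixed unramified homomorphism, and $L_m$ when $a=\log\chi_{cyc}$.

Every non-zero subrepresentation of $U_m$ contains the constants $U_1=B_E$. Hence $U_m^*$ is generated by one vector. Unramified representations are de Rham, so the sequences
\begin{equation}\label{eq:Um}
0\to B_E\to U_m\xrightarrow{d/d\ell}U_{m-1}\to0
\end{equation}
are $J^+$-split by Lemma \ref{lem:deRham}.

\begin{lem}\label{lem:unram}
Let $W$ be a $B$-pair of rank $r$ and let $m>r$.
\begin{enumerate}[(i)]
\item $\dim_E(W_e\otimes_EU_m)^{G_K}\le r$.
\item Every morphism $U_m\to W$ vanishes on $B_E$.
\item The map $H^2_{g^+,J}(W)\to H^2_{g^+,J}(W\otimes U_m)$ is zero.
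\end{enumerate}
\end{lem}
\begin{proof}
Let $I_K$ be the inertia group and $F=\operatorname{Frac}(\fB_e)$. The $I_K$-invariants of $\operatorname{Frac}(\fB_{\mathrm{cris}})$ are $\widehat{\QQ_p^{\mathrm{nr}}}$ \cite[5.1]{Fon94}, and Frobenius acts trivially on $F$. Hence $F^{I_K}=\QQ_p$. It follows that $F\otimes_{\QQ_p}W_e^{I_K}\to F\otimes_{\fB_e}W_e$ is injective, so $\dim_EW_e^{I_K}\le r$.

The space in (i) is $\Hom_{E[G_K]}(U_m^*,W_e^{I_K})$, and $U_m^*$ is cyclic. This proves (i). A morphism as in (ii) is determined by an equivariant $E$-linear map $U_m\to W_e^{I_K}$. Its kernel is non-zero because $m>r$, so it contains the constants.

For (iii) choose $W'$ as in Lemma \ref{lem:twist}(ii). The weights of $W'\otimes U_m$ are those of $W'$, so the map in question is $H^2(W')\to H^2(W'\otimes U_m)$. By Tate duality its transpose is the restriction
$$\Hom(U_m,(W')^*(1))\to\Hom(B_E,(W')^*(1)),$$
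which is zero by (ii).
\end{proof}

To treat $H^2_{g,J}$ we must also kill $H^1(Q_J(W))$. Tensoring with $B_E\to L_m$ would do this, but that map is not $J$-split for $m\ge2$ and $J\neq\emptyset$. We construct a $J$-split map which factors through it modulo a high power of $t$.

\begin{lem}\label{lem:log}
For every $B$-pair $W$ there are a representation $P$ and a $J$-split injection $B_E\to P$ such that $H^1(Q_J(W))\to H^1(Q_J(W\otimes P))$ is zero.
\end{lem}
\begin{proof}
Choose $N\geq1$ such that all weights of $W$ at $J$ are $\le N$, and put $X=t^{-N}W_J^+$. By Lemma \ref{lem:local} we have $H^1(X)=H^1(W_J)$, and this group surjects onto $H^1(Q_J(W))$.

\emph{Step 1. There is an $m\geq2$ such that $H^1(X)\to H^1(X\otimes_EL_m)$ is zero.} Since $H^1(X)$ is finite-dimensional, it suffices to show that $\varinjlim_mH^1(X\otimes L_m)=0$. For large $k$ the module $t^kX$ is acyclic, and so are all $t^kX\otimes L_m$. By d\'evissage we may therefore replace $X$ by a $\CC_p$-representation $Y=t^jX/t^{j+1}X$. The Sen operator of $Y\otimes L_m$ is $\Theta_Y+d/d\ell$. By \eqref{eq:sen} we must show that it is surjective on $Y[\ell]$. On the summand of $Y$ where $\Theta_Y$ is invertible, this holds because $d/d\ell$ is locally nilpotent. On the summand where $\Theta_Y$ is nilpotent, filter by the kernels of its powers and use that $d/d\ell$ is surjective.

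\emph{Step 2.} Let $\bar L=L_m/E$ and let $\varepsilon$ be a basis of $E(-N)$. We claim that there are an extension of representations
$$0\to E(-N)\to L'\to\bar L\to0$$
and an equivariant $E\otimes\Bdr$-linear isomorphism
$$\alpha\colon\Bdr\otimes_{\QQ_p}L_m\to\Bdr\otimes_{\QQ_p}L'$$
which induces the identity on $\Bdr\otimes\bar L$ and satisfies $\alpha(1)=t^N\otimes\varepsilon$.

Put $V=\bar L^*(-N)$. Multiplication by the invariant element $t^N\otimes\varepsilon$ identifies $\Bdr\otimes\bar L^*$ with $\Bdr\otimes V$. So $L_m$ defines a class in $H^1(\Bdr\otimes V)$, and the claim says that this class lifts to $H^1(V)$. By \eqref{eq:five} it suffices to show that $H^2_{g,\Sigma_K}(V)=0$. The only weight of $V$ is $-N$. By Proposition \ref{prop:basic}(iv) and Lemma \ref{lem:twist}, the group is therefore $H^2(t_{\Sigma_K}^{N+1}V)$. Its dual is contained in $(\fB_e\otimes V^*(1))^{G_K}$. This space is zero, because $V^*(1)$ is a successive extension of copies of $E(N+1)$ and $D_{\mathrm{cris}}(\QQ_p(N+1))^{\varphi=1}=0$.

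\emph{Step 3.} Let $P=L_m\times_{\bar L}L'$, and let $B_E\to P$ be given by the invariant vector $e=(1,0)$. Over $\Bdr$ it has the equivariant retraction $(x,y)\mapsto x-\alpha^{-1}(y)$, so it is $J$-split. The equivariant map
$$s=(\id,\alpha)\colon\Bdr\otimes L_m\to\Bdr\otimes P$$
satisfies $s(1)-e=(0,t^N\otimes\varepsilon)\in t^N\Bdr^+\otimes P$. Hence
$$x\otimes e\equiv x\otimes s(1)\pmod{(W\otimes P)_J^+}\qquad\text{for all }x\in X.$$
Thus $X\to Q_J(W)\to Q_J(W\otimes P)$ factors through $X\to X\otimes L_m$. By Step 1 it is zero on $H^1$. Since $H^1(X)\to H^1(Q_J(W))$ is surjective, the lemma follows.
\end{proof}

\begin{cor}\label{cor:efface}
For every $B$-pair $W$ there are a representation $R$ and a $J$-split injection $B_E\to R$ such that $H^2_{g,J}(W)\to H^2_{g,J}(W\otimes R)$ is zero.
\end{cor}
\begin{proof}
Take $P$ as in Lemma \ref{lem:log}. By Proposition \ref{prop:basic}(iv), the image of $H^2_{g,J}(W)$ in $H^2_{g,J}(W\otimes P)$ comes from $H^2_{g^+,J}(W\otimes P)$. By Lemma \ref{lem:unram}(iii) we can take $R=P\otimes U_m$ with $m>\rank(W\otimes P)$.
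\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:ext}
Let $\cC\subseteq\BP$ be a full additive subcategory closed under $J^\star$-split extensions, and equip it with the $J^\star$-split sequences. If $\star$ is empty, assume also that $\cC$ is stable under tensor product with representations. Then for $W_1,W_2\in\cC$ there are isomorphisms
$$\Ext^i_\cC(W_1,W_2)\cong H^i_{g^\star,J}(W_1^*\otimes W_2)\qquad(i\geq0).$$
They are natural in $W_1$ and form an isomorphism of delta functors in $W_2$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:basic}, $T^i=H^i_{g^\star,J}(W_1^*\otimes-)$ is a delta functor on $\cC$ with $T^0=\Hom(W_1,-)$ and $T^i=0$ for $i>2$.

An element of $T^1(W_2)$ is the class of a $J^\star$-split extension $X$ of $W_1$ by $W_2$, and $X$ lies in $\cC$. The class vanishes in $H^1(W_1^*\otimes X)$, which contains $T^1(X)$. So $T^1$ is effaceable.

If $\star=+$, then $T^2(W_2)$ is killed by $W_2\to W_2\otimes U_m$ for large $m$, by Lemma \ref{lem:unram}. By \eqref{eq:Um} and induction on $m$, this is an admissible monomorphism of $\cC$. If $\star$ is empty, we use Corollary \ref{cor:efface} instead. Lemma \ref{lem:efface} now gives the isomorphisms, and naturality in $W_1$ follows from universality.
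\end{proof}

Taking $\cC=\BP$ or $\cC=\Rep_E(G_K)$ and using Proposition \ref{prop:basic}, we obtain parts (i)--(iii) of Theorem \ref{thm:A}. The case $\star=+$ and Lemma \ref{lem:deRham} give Theorem \ref{thm:B}(i).

We turn to duality. Fix $\bn\in\NN^J$ and put
$$\delta=\prod_{\sigma\in J}\sigma^{n_\sigma+1},\qquad\omega=B(\chi_D)=B_E(1)(\delta^{-1}),\qquad\check W=W^*\otimes\omega.$$
The weights of $\check W$ at $\sigma\in J$ are the integers $-n_\sigma-w$, where $w$ runs through those of $W$. The object $\omega$ has weight $-n_\sigma\le0$ at $\sigma$, and $\omega(\delta)=B_E(1)$. So Proposition \ref{prop:basic}(iv) and Lemma \ref{lem:twist} give an isomorphism
$$\tr=\iota^{-1}\colon H^2_{g,J}(\omega)\to H^2(B_E(1))=E.$$
For $x\in H^i_{g,J}(W)$ and $y\in H^{2-i}_{g,J}(\check W)=\Ext^{2-i}(W,\omega)$ let $\langle x,y\rangle$ be the trace of the Yoneda product. Explicitly:
\begin{itemize}
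\item if $i=2$, then $y$ is a morphism $W\to\omega$ and $\langle x,y\rangle=\tr(y_*x)$;
\item if $i=1$, then $y$ is a $J$-split extension $0\to\omega\to Y\to W\to0$ with connecting homomorphism $\partial_y$, and $\langle x,y\rangle=\tr(\partial_yx)$;
\item if $i=0$, then $x$ induces $\check x\colon\check W\to\omega$ and $\langle x,y\rangle=\tr(\check x_*y)$.
\end{itemize}
Note that the case $i=0$ for $W$ is the case $i=2$ for $\check W$.

\begin{thm}\label{thm:dual}
Let $W$ be any $E$-$B$-pair.
\begin{enumerate}[(i)]
\item The three pairings are perfect if and only if the weights of $W$ at each $\sigma\in J$ lie in $[-n_\sigma,0]$.
\item If these weights are $\geq-n_\sigma$, the pairings fit into a long exact sequence
$$\dots\to H^i_{g,J}(W)\to H^{2-i}_{g,J}(\check W)^*\to H^i(Q_J(W))\to H^{i+1}_{g,J}(W)\to\dots$$
in which the map to $H^1(Q_J(W))$ is zero.
\end{enumerate}
\end{thm}
\begin{proof}
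Suppose first that the weights lie in $[-n_\sigma,0]$. Then the same is true of $\check W$, of $\omega$, and of every extension $Y$ as above. For these objects $H^i_{g,J}=H^i_{g^+,J}$, and Lemma \ref{lem:twist}(ii) applies to the twist by $\delta$. In particular every $y\in H^1_{g,J}(\check W)$ is $J^+$-split. We have $W(\delta)^*(1)=\check W$ and $\check W(\delta)=W^*(1)$.

Let $i\in\{1,2\}$, $\tilde x\in H^i(W(\delta))$ and $y\in H^{2-i}_{g,J}(\check W)\subseteq H^{2-i}(\check W)$. Then
\begin{equation}\label{eq:cup}
\langle\iota\tilde x,y\rangle=\pm\,\tilde x\cup y,
\end{equation}
with a sign depending only on $i$. For $i=2$ this is the naturality of $\iota$. For $i=1$ it holds because $\iota$ commutes with connecting homomorphisms, and the connecting homomorphism of $0\to B_E(1)\to Y(\delta)\to W(\delta)\to0$ is the cup product with $y$ up to sign.

By \eqref{eq:cup} and Theorem \ref{thm:tate}, the pairing is perfect for $i=2$, and by symmetry also for $i=0$. The natural maps
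$$f\colon H^1(W(\delta))\to H^1(W),\qquad f'\colon H^1(\check W(\delta))\to H^1(\check W)$$
are transposes of each other under Tate duality. So $(f\tilde x,y)\mapsto\tilde x\cup y$ is a perfect pairing between their images. By Lemma \ref{lem:twist} these images are $H^1_{g,J}(W)$ and $H^1_{g,J}(\check W)$. This settles $i=1$.

Now let $W$ be arbitrary. Choose $N\geq1$ bounding its weights at $J$ from above. Put $W_1=t_J^{-N}W$ and $\omega_1=t_J^{-N}\omega$, and let $j\colon W\to W_1$ be the inclusion. The object $\omega_1$ is the one attached to $(n_\sigma+N)_\sigma$, and $W_1^*\otimes\omega_1=\check W$. Let $\langle\ ,\ \rangle_1$ be the corresponding pairing. Since $B_E(1)\subseteq\omega\subseteq\omega_1$, the map $H^2_{g,J}(\omega)\to H^2_{g,J}(\omega_1)$ respects the traces. The inclusions $X\subseteq t_J^{-N}X$ are natural in $X$, so the explicit description of the pairings gives
\begin{equation}\label{eq:shift}
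\langle x,y\rangle=\langle j_*x,y\rangle_1.
\end{equation}
By Lemma \ref{lem:local}, $t^{-N}W_J^+/W_J^+$ has the same cohomology as $Q_J(W)$. So Lemma \ref{lem:twist}(i) gives a long exact sequence
\begin{equation}\label{eq:les}
\dots\to H^i_{g,J}(W)\xrightarrow{j_*}H^i_{g,J}(W_1)\to H^i(Q_J(W))\to\dots
\end{equation}
For $i=1$ the second map factors through $\loc\colon H^1(W_1)\to H^1(W_J)$, and hence is zero.

Under the hypothesis of (ii), the weights of $W_1$ lie in $[-n_\sigma-N,0]$. By the first part of the proof, $\langle\ ,\ \rangle_1$ identifies $H^i_{g,J}(W_1)$ with $H^{2-i}_{g,J}(\check W)^*$. Together with \eqref{eq:shift} and \eqref{eq:les} this proves (ii).

It remains to prove the ``only if'' in (i). If $W$ has a positive weight at $J$, then by \eqref{eq:les} the kernel of $j_*$ in degree two is $H^1(Q_J(W))$, which is non-zero by Lemma \ref{lem:local}. By \eqref{eq:shift} the pairing is degenerate for $i=2$. If $W$ has a weight $<-n_\sigma$ at $\sigma\in J$, then $\check W$ has a positive weight, and the pairing is degenerate for $i=0$.
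\end{proof}

This proves parts (iv) and (v) of Theorem \ref{thm:A}.

\subsection{Optimality}
The next two results involve only $H^0$ and Ding's group. They are therefore independent of any choice made in degree two.

\begin{prop}\label{prop:nodelta}
If $J\neq\emptyset$, there is no delta functor $(T^i)_i$ for the class of all short exact sequences of $\BP$ with $T^0=H^0$ and $T^1=H^1_{g,J}$.
\end{prop}
\begin{proof}
Let $0\to B_E\to X\to H^1(B_E)\otimes_EB_E\to0$ be the universal extension. Then $H^0(X)=H^0(B_E)$, so the connecting homomorphism would embed $H^1(B_E)$ into $H^1_{g,J}(B_E)$. But the latter is a proper subspace of the former, since by Tate's theorem it does not contain $\log\chi_{cyc}$.
\end{proof}

\begin{prop}\label{prop:nodual}
Let $\cC\subseteq\BP$ be a full additive subcategory closed under $J$-split extensions, equipped with the $J$-split sequences. Suppose that $\cC$ contains $B_E$ and a $J$-de Rham object $W_0$ with a positive weight at $J$. Then there is no anti-equivalence of exact categories $\mathbb D\colon\cC\to\cC$ with natural isomorphisms $H^1_{g,J}(\mathbb DW)\cong H^1_{g,J}(W)^*$.
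\end{prop}
\begin{proof}
Suppose that $\mathbb D$ exists and let $W\in\cC$. As in the proof of Theorem \ref{thm:ext}, $H^1_{g,J}$ is effaceable on $\cC$. So the finite-dimensional space $H^1_{g,J}(\mathbb DW)$ is killed by a single admissible monomorphism. Dually, there is an admissible epimorphism $X\to W$ such that $H^1_{g,J}(X)\to H^1_{g,J}(W)$ is zero.

For $v\in D_J(W)$, the element $(0,0,v)$ of $C^1(W)=C^1(W_e)\oplus C^1(W_{\dR}^+)\oplus W_{\dR}$ is a cocycle killed by $\loc$. This defines the natural Bloch--Kato exponential $\exp\colon D_J(W)\to H^1_{g,J}(W)$. Since $D_J(X)\to D_J(W)$ is surjective, we conclude that $\exp=0$ for every $W\in\cC$.

If $\exp(v)=0$, then $v$ is the difference of invariant vectors of $W_e$ and of $W_{\dR}^+$. Hence
$$\dim_ED_J(W)/D_J^+(W)\le\dim_EW_e^{G_K}\qquad\text{for all }W\in\cC.$$
By Lemmas \ref{lem:deRham}(i) and \ref{lem:local}, $D_J(W_0)/D_J^+(W_0)=H^0(Q_J(W_0))$ is non-zero. Take $W=W_0\otimes U_m$ with $m>\rank(W_0)$. By \eqref{eq:Um}, $W$ lies in $\cC$ and the left-hand side is at least $m$. By Lemma \ref{lem:unram}(i), the right-hand side is at most $\rank(W_0)$. This is a contradiction.
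\end{proof}

\section{Families}

\subsection{Partially de Rham families}
Let $A$ be an affinoid $E$-algebra and $D$ a cyclotomic $(\varphi,\Gamma_K)$-module over the Robba ring of $K$ with coefficients in $A$. We write $\RG(D)$ for its Herr complex and put $(-)^\vee=\mathbf R\!\Hom_A(-,A)[-2]$.

\begin{thm}[Kedlaya--Pottharst--Xiao]\label{thm:KPX}
The module $D$ is flat over $A$. The complex $\RG(D)$ is perfect of amplitude $[0,2]$, and its formation commutes with affinoid base change. The cup product gives a natural isomorphism $\RG(D^*(1))\cong\RG(D)^\vee$.
\end{thm}
\begin{proof}
See \cite[Sections 2.1 and 4.4]{KPX14}.
\end{proof}

For an $A$-module $M$ of finite length let $W_M$ be the $E$-$B$-pair attached to $D\otimes_AM$. By flatness and Theorem \ref{thm:tate}(iv), the functor $M\mapsto W_M$ is exact and $H^i(\RG(D)\otimes_A^{\mathbf L}M)=H^i(W_M)$. We say that $D$ is \textbf{$J$-de Rham} if all $W_M$ are. The weights of $D$ are those of the $W_M$.

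\begin{defn}
We call $D$ \textbf{$J$-flat} if $M\mapsto D_J^+(W_M)$ is exact on modules of finite length.
\end{defn}

By Lemma \ref{lem:deRham}, a $J$-de Rham family is $J$-flat. So the next theorem contains Theorem \ref{thm:B}(ii).

\subsection{Perfectness and duality}

\begin{thm}
Suppose that the weights of $D$ at $J$ are bounded.
\begin{enumerate}[(i)]
\item There is a perfect complex $\RG_J(D)$ of $A$-modules with
$$H^i(\RG_J(D)\otimes_A^{\mathbf L}M)\cong H^i_{g^+,J}(W_M),$$
naturally in the finite length module $M$, if and only if $D$ is $J$-flat.
\item If $D$ is $J$-flat, so is every affinoid base change of $D$. The complex $\RG_J(D)$ constructed below has amplitude $[0,2]$ and commutes with affinoid base change.
\item If $D$ is $J$-flat with weights in $[-n_\sigma,0]$ at each $\sigma\in J$, then so is $\check D=D^*(\chi_D)$, and $\RG_J(\check D)\cong\RG_J(D)^\vee$.
\end{enumerate}
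\end{thm}
\begin{proof}
If such a complex exists, the Euler characteristic of $H^*_{g^+,J}(W_M)$ is additive in $M$. By Proposition \ref{prop:basic}(ii) so is $\dim_ED_J^+(W_M)$. Hence $D$ is $J$-flat.

For the converse choose $\kappa\in\NN^J$ such that all weights of $D(\delta_\kappa)$ at $J$ are positive. The inclusion $B(\delta_\kappa)\subseteq B_E$ induces $D(\delta_\kappa)\to D$. Consider the perfect complex
$$P=\Cone\big(\RG(D(\delta_\kappa))\to\RG(D)\big).$$
Comparing its long exact sequence with that of \eqref{eq:modif}, we find
$$\dim_EH^i(P\otimes_A^{\mathbf L}M)=\dim_EH^i((W_M)_J^+).$$
By Lemma \ref{lem:local}, $P$ has amplitude $[0,1]$ and
$$\dim_EH^1(P)\otimes_AM=\dim_ED_J^+(W_M).$$
So $D$ is $J$-flat if and only if $H^1(P)\otimes_A-$ is exact on modules of finite length. By the local criterion for flatness, this means that $H^1(P)$ is projective.

Assume that this holds. Then $H^0(P)$ is projective too, and both modules commute with base change. We define $\RG_J(D)$ by the first of the following distinguished triangles, in which the second map factors through $P$. The octahedral axiom gives the other.
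\begin{gather}
\RG_J(D)\to\RG(D)\to H^1(P)[-1],\label{eq:tri1}\\
H^0(P)[-1]\to\RG(D(\delta_\kappa))\to\RG_J(D).\label{eq:tri2}
\end{gather}
The first map of \eqref{eq:tri2} is the composite $H^0(P)[-1]\to P[-1]\to\RG(D(\delta_\kappa))$. Enlarging $\kappa$ changes $\RG(D(\delta_\kappa))$ by a map of perfect complexes which is a quasi-isomorphism on each fibre, by \eqref{eq:modif} and Lemma \ref{lem:local}. So the construction does not depend on $\kappa$.

Tensor \eqref{eq:tri1} with $M$. We get $H^0(W_M)$ in degree zero, and the image of $H^1(W_M(\delta_\kappa))\to H^1(W_M)$ in degree one. From \eqref{eq:tri2} we get $H^2(W_M(\delta_\kappa))$ in degree two, and zero in all degrees outside $[0,2]$. By Lemma \ref{lem:twist} these are the groups $H^i_{g^+,J}(W_M)$. This proves (i), and (ii) follows from the construction and Theorem \ref{thm:KPX}.

For (iii) take $\kappa_\sigma=n_\sigma+1$ for both $D$ and $\check D$, and let $\check P$ be the complex attached to $\check D$. The functor $(-)^\vee$ turns $\RG(D(\delta_\kappa))\to\RG(D)$ into $\RG(\check D(\delta_\kappa))\to\RG(\check D)$. Hence it turns the triangle defining $P$ into a rotation of the one defining $\check P$, with $\check P\cong P^\vee[1]$. Thus $H^i(\check P)\cong\Hom_A(H^{1-i}(P),A)$ is projective, and $\check D$ is $J$-flat. Moreover, the dual of the second map in \eqref{eq:tri1} for $D$ is, up to sign, the first map in \eqref{eq:tri2} for $\check D$. Passing to cones gives $\RG_J(D)^\vee\cong\RG_J(\check D)$.
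\end{proof}

\section{Analytic $(\varphi_K,\Gamma_K^{LT})$-modules}

As in \cite[Section 4]{Ste25}, we take $E=K$, $J=\Sigma_K\setminus\{\id\}$ and $\bn=0$. Then $\BP^{J,0}$ is the category of $K$-analytic $B$-pairs.

\subsection{Analytic cohomology}
Let $\Gamma=\Gamma_K^{LT}$, and let $\cD$ be its algebra of $K$-valued locally $K$-analytic distributions. Let $M$ be a $K$-analytic $(\varphi,\Gamma)$-module over the Robba ring $\cR_K$, and let $\Psi$ be the canonical left inverse of $\varphi$. For $f\in\{\varphi,\Psi\}$ the analytic cohomology is
$$H^i_{an,f}(M)=H^i\,\mathbf R\!\Hom_{\cD}\big(K,[M\xrightarrow{f-1}M]\big),$$
with the two-term complex in degrees $0$ and $1$. We put $M_{\CC_p}=\cR_{\CC_p}\otimes_{\cR_K}M$ and $\chi_C(x)=x\,|\operatorname{Norm}_{K/\QQ_p}(x)|_p$. We use the following known facts.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}[(i)]
\item There is an equivalence $W\mapsto M(W)$ between $K$-analytic $B$-pairs and $K$-analytic $(\varphi,\Gamma)$-modules over $\cR_K$, with $M(B_E)=\cR_K$.
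\item For $i=0,1$ the group $H^i_{an,\varphi}(M)$ is naturally $\Ext^i(\cR_K,M)$, formed in the category of $K$-analytic modules.
\item $H^2_{an,\Psi}(M)$ is finite-dimensional, and the residue pairing gives a natural isomorphism $H^2_{an,\Psi}(M)^*\cong\Hom(M,\cR_K(\chi_C))$.
\item Let $\Gamma'\cong\mathcal O_K$ be a sufficiently small congruence subgroup of $\Gamma$. Its algebra $D(\Gamma',\CC_p)$ of locally $K$-analytic distributions is the ring of analytic functions on the open unit disc with coordinate $Z$. A generator $\nabla$ of the Lie algebra is a non-zero constant multiple of $\log_{LT}(Z)$. The zeros of $\log_{LT}$ are simple and correspond to the locally constant characters, with $Z=0$ giving the trivial character. The element $Z$ acts bijectively on $M_{\CC_p}^{\Psi=0}$.
\end{enumerate}
\end{thm}
\begin{proof}
For (i) see \cite[Theorem D]{Ber16} and \cite[Theorem A]{Poy23}. For (ii) see \cite[Theorem 4.2]{FX13} and \cite[Lemma 4.3.2]{Ste25}. Part (iii) is \cite[Proposition 4.4.1]{Ste25}. The description of $D(\Gamma',\CC_p)$ is from \cite{ST01}. For the bijectivity of $Z$ see \cite[Section 4.3]{SV} and \cite[Remark 3.2.2]{Ste24}.
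\end{proof}

In both categories in (i), the short exact sequences are precisely the kernel--cokernel pairs. Hence the equivalence is exact.

\subsection{The comparison in degree two}
We first descend the last statement of Theorem \ref{thm:known} to $K$. A related descent, for $M^{\Psi=1}$, is carried out in \cite{SS26}.

\begin{prop}\label{prop:phipsi}
The natural map $H^i_{an,\varphi}(M)\to H^i_{an,\Psi}(M)$ is an isomorphism for all $i$. Both groups vanish for $i>2$.
\end{prop}
\begin{proof}
Differentiation is surjective on locally $K$-analytic functions on $\Gamma$, and its kernel consists of the locally constant functions. Dually, $\nabla$ is a non-zero-divisor in $\cD$, and $\cD/\nabla$ is the algebra of smooth distributions. The trivial module $K$ is the direct summand of $\cD/\nabla$ cut out by the normalised Haar measure $e_\Gamma$. So for every $\cD$-module $N$ we have
\begin{equation}\label{eq:haar}
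\Ext^i_\cD(K,N)=e_\Gamma H^i([N\xrightarrow{\nabla}N]).
\end{equation}
This gives the vanishing for $i>2$.

The map $(\id,-\Psi)$ from $[M\xrightarrow{\varphi-1}M]$ to $[M\xrightarrow{\Psi-1}M]$ is surjective with kernel $M^{\Psi=0}[-1]$. It remains to show that \eqref{eq:haar} vanishes for $N=M^{\Psi=0}$. Since $K$ is spherically complete, there is a continuous $K$-linear retraction $\CC_p\to K$. Applied to coefficients, it gives a continuous retraction $M_{\CC_p}\to M$ commuting with $\Psi$ and $\Gamma$. It commutes with $\cD$ because the Dirac distributions span a dense subspace. Thus $M^{\Psi=0}$ is a direct summand of the $\cD$-module $M_{\CC_p}^{\Psi=0}$, and we may take $N=M_{\CC_p}^{\Psi=0}$.

Let $u\in D(\Gamma',K)$ lift the normalised Haar measure of $\Gamma'$. It vanishes on all non-trivial locally constant characters of $\Gamma'$. So $Zu$ vanishes at every zero of $\log_{LT}$, and is therefore divisible by $\nabla$ in $D(\Gamma',\CC_p)$. Hence $Zu$ kills the cohomology of $[N\xrightarrow{\nabla}N]$. Since $Z$ is bijective on $N$, so does $u$. As $e_\Gamma=e_\Gamma u$ in $\cD/\nabla$, the groups \eqref{eq:haar} vanish.
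\end{proof}

The next result completes the proof of Theorem \ref{thm:A}.

\begin{thm}
On $K$-analytic $B$-pairs there are isomorphisms of delta functors
$$H^i_{g,J}(W)\cong H^i_{an,\varphi}(M(W))\cong H^i_{an,\Psi}(M(W)).$$
There is also an isomorphism $M(B(\chi_D))\cong\cR_K(\chi_C)$ under which the residue duality of Theorem \ref{thm:known}(iii) becomes the case $i=2$ of Theorem \ref{thm:dual}.
\end{thm}
\begin{proof}
The second isomorphism is Proposition \ref{prop:phipsi}. It comes from a natural map of complexes, so it respects connecting homomorphisms.

Consider the delta functor $T^i(W)=H^i_{an,\varphi}(M(W))$, which vanishes for $i>2$. By Theorem \ref{thm:known}(ii), $T^0=\Hom(B_E,-)$ and $T^1$ is effaceable. Choose $Y$ with $M(Y)\cong\cR_K(\chi_C)$. By Proposition \ref{prop:phipsi} and Theorem \ref{thm:known}(iii) we have $T^2(W)^*\cong\Hom(W,Y)$, naturally in $W$. For large $m$ the restriction $\Hom(W\otimes U_m,Y)\to\Hom(W,Y)$ is zero, by Lemma \ref{lem:unram}(ii) applied to $W^*\otimes Y$. So $T^2$ is effaceable. Lemma \ref{lem:efface}, Theorem \ref{thm:ext} and Proposition \ref{prop:basic}(iv) now give
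$$T^i\cong\Ext^i_{\BP^{J,0}}(B_E,-)\cong H^i_{g^+,J}=H^i_{g,J}.$$
Finally, by Theorem \ref{thm:dual}, both $Y$ and $B(\chi_D)$ represent the functor $W\mapsto H^2_{g,J}(W)^*$ on $\BP^{J,0}$. The last claim follows from Yoneda's lemma.
\end{proof}

\end{document}
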